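# Dense testers by substitution and partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bshouty constructed locally explicit dense testers from $\mathbb F_{q^t}$ to $\mathbb F_q$, of size $\mathrm{poly}(d/\epsilon)\cdot t$ for polynomials of degree $d$, in almost linear time. We give a short, self-contained proof. One chain of four maps handles every $t$. Three of the maps are substitutions. The fourth uses the equations of Garcia and Stichtenoth but quotes none of their theorems: we build the functions we need by partial fractions. The proof uses no genus formula, Riemann–Roch theorem, Hasse–Weil bound or exhaustive search for testers.

## 1. Introduction

Fix a power $q$ of a prime $p$ and an integer $d\ge1$. Let $A$ and $B$ be commutative $\mathbb F_q$-algebras. An *instance* is a polynomial $f$ over $\mathbb F_q$ of total degree at most $d$, in any number $N$ of variables, together with $a\in A^N$ such that $f(a)\ne0$. A map $\ell:A\to B$ *fails* on the instance if $f(\ell(a_1),\dots,\ell(a_N))=0$.

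A *tester* $A\to B$ with *error* $\epsilon$, or *density* $1-\epsilon$, is a finite list of maps of which at most an $\epsilon$ fraction fail on any given instance. Its *size* $s$ is the length of the list. In Sections 1–3 all maps are $\mathbb F_q$-linear and send $1$ to $1$. In the terminology of [1], our testers are therefore linear, symmetric and reducible.

Elements of $\mathbb F_{q^t}$ are represented by polynomials in $X$ of degree less than $t$. The notation $\tilde O$ hides factors polynomial in $\log(qs)$.

### Previous results

Bshouty [1] proves the following about testers $\mathbb F_{q^t}\to\mathbb F_q$, for $q>d$, $\epsilon<1$ and every $t$.

* **Theorem 45.** For $\epsilon\ge34d/q$, a tester of size $s=O((d/\epsilon)^4t)$ can be constructed in time $\tilde O(s+\sqrt p)$. Any one value $\ell(a)$ can be computed in time $\tilde O(t+\sqrt p)$.
* **Theorem 46.** For $\epsilon=cd/q$ with $1+34/q\le c\le34$, the same holds with size $O((c-1)^{-4}(d/\epsilon)^5t)$.
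* **Theorem 20.** For constant $c$ and $\epsilon>\sum_{i=0}^c d/q^{2^i}+8d/(q^{2^{c+1}}-1)$, testers of size $\mathrm{poly}(d/\epsilon)\,t$ exist. For $\epsilon\ge8d/q$, size $O((d/\epsilon)^3t)$ suffices (Theorem 21). These two results come with no time bound.

He also shows that for $t\ge2$ the error is at least $d/q$ and the size is at least $d(t-1)/\epsilon$. Guruswami and Xing [7] independently used the same curve-based technique for hitting sets.

The proof in [1] is the only one I know. It imports the genus of the Garcia–Stichtenoth tower [4] (see also [5]), the existence of places of prescribed degree, and the existence of suitable non-special divisors. Its algorithm uses normal bases and an unranking procedure for aperiodic words. It has separate constructions for several ranges of $t$ up to $q^{q^q}$, and an exhaustive search beyond that.

### What is proved here

**Theorem 1.** *Let $t\ge1$.*

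**(a)** *If $6d/q\le\epsilon<1$, there is a tester $\mathbb F_{q^t}\to\mathbb F_q$ of density $1-\epsilon$ and size $s=O((d/\epsilon)^4t)$.*

**(b)** *Let $q>d$ and $0<\delta<1$, and let $h$ be least with $q^h\ge6d/\delta$. There is a tester $\mathbb F_{q^t}\to\mathbb F_q$ of density $(1-d/q)(1-\delta)$ and size*
$$s=O\big(q^{h-1}(d/\delta)^4t\big)=O\big((d/\delta)^5t\big).$$

*In both cases, after deterministic preprocessing in time $\tilde O(\sqrt p)$, each map $\ell_i$ is specified by its index $i$, and one can compute deterministically*

* *any entry $\ell_i(X^j)$ in time $\tilde O(1)$;*
* *any value $\ell_i(a)$ in time $\tilde O(t)$;*
* *all of $\ell_1(a),\dots,\ell_s(a)$ in time $\tilde O(s)$.*

*If time $\tilde O(t^{O(1)})$ per value is allowed, the exponents $4$ and $5$ become $3$ and $4$.*

This contains the results listed above:

* Part (a) gives Theorem 45.
* Part (b) with $\delta=(c-1)d/q$ gives Theorem 46, since then $h\le2$ and $q\le34d/\epsilon$.
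* The hypothesis of Theorem 20 implies $\epsilon\ge d/q+d/q^2$. Either (a) applies, or $q<6d/\epsilon$ and (b) with $\delta=d/q^2$ gives size $O((d/\epsilon)^{10}t)$.
* The last sentence of Theorem 1 gives the cubic bound.

Section 4 deduces the companion theorem of [1] on multilinear forms over small fields. We do not revisit the lower bounds of [1] or its sharper estimates for special values of $t$.

The main contribution is the proof, but the statement is also somewhat stronger. Every error above $d/q$ is reached constructively, single entries take polylogarithmic time, and the whole tester is evaluated in almost linear time.

### Credit and prerequisites

Composing testers, and first passing to a field of logarithmic degree, are Bshouty's ideas [1, 2]. Lifting to a curve and then evaluating is the method of the Chudnovskys [3]; see [9] for its use with truncated polynomial algebras. Equation (2) and the congruence (7) are due to Garcia and Stichtenoth [4], and we reprove the congruence. Correcting a basis above $x=0$ is in the spirit of the algorithms in [8, 11].

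We use the Schwartz–Zippel lemma, norms and traces, and the fact that valuations extend to algebraic extensions. For running times only, we use polynomial-time linear algebra over $\mathbb F_q(x)$ and the following two results.

* **Shoup [10]**, also used in [1]. An irreducible polynomial of degree $e$ over an explicitly given field of order $Q$ and characteristic $p$ can be found deterministically in time $\sqrt p\,(e\log Q)^{O(1)}$.
* **Multipoint evaluation [6, Chapter 10].** A polynomial of degree less than $T$ can be evaluated at $T$ points with $T(\log T)^{O(1)}$ field operations.

## 2. The construction

Put $F=\mathbb F_{q^2}$. The following is proved in Section 3.

**Proposition 2.** *Let $m\ge1$ be a power of $q$. There is a list of $(q-1)m$ maps $F[Z]/(Z^m)\to F$ of which at most $2dm$ fail on any instance. Each map can be computed from its index in time polynomial in $m$ and $\log q$.*

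We need three more lists. For an instance over $\mathbb F_{q^t}$, the polynomial
$$G(X)=f(a_1(X),\dots,a_N(X))\in\mathbb F_q[X]$$
is nonzero and has degree less than $dt$. The first two lists use only this fact.

**Shrinking: $\mathbb F_{q^t}\to\mathbb F_{q^{2r}}$.** Let $\theta$ generate $\mathbb F_{q^r}$ over $\mathbb F_q$, and put
$$\Gamma_\theta=\{\gamma\in\mathbb F_{q^{2r}}:\gamma+\gamma^{q^r}=\theta\}.$$
Take the $q^r$ maps $a\mapsto a(\gamma)$ with $\gamma\in\Gamma_\theta$. Such a map fails exactly when $G(\gamma)=0$. The Frobenius map permutes the roots of $G$, and it cyclically permutes the $r$ disjoint sets $\Gamma_\theta,\Gamma_{\theta^q},\dots,\Gamma_{\theta^{q^{r-1}}}$. So *at most $dt/r$ maps fail.*

**Taylor expansion: $\mathbb F_{q^t}\to F[Z]/(Z^m)$.** Take the $q^2$ maps $a\mapsto a(\beta+Z)$ with $\beta\in F$. Such a map fails exactly when $(X-\beta)^m$ divides $G$. So *at most $dt/m$ maps fail.*

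**Descent: $\mathbb F_{q^h}\to\mathbb F_q$.** Fix a basis $1,\omega_1,\dots,\omega_{h-1}$. For $\lambda\in\mathbb F_q^{h-1}$, take the linear map $\ell_\lambda$ with $1\mapsto1$ and $\omega_i\mapsto\lambda_i$. Then $f(\ell_\lambda(a))$ is a polynomial in $\lambda$ of degree at most $d$. It is nonzero because its value at $\lambda=\omega$ is $f(a)$. By Schwartz–Zippel, *at most a $d/q$ fraction of the maps fail.* For $h=2$, at most $d$ of the $q$ maps fail.

### Proof of Theorem 1

Composing every map of a tester $A\to B$ with every map of a tester $B\to C$ gives a tester $A\to C$. The sizes multiply and the densities multiply, so the errors at most add.

Fix an integer $1\le D\le q-1$, and let $m$ be the largest power of $q$ with $m\le t$. Compose Taylor expansion, Proposition 2 and descent, keeping only the indicated number of maps from each list:
$$\mathbb F_{q^t}\xrightarrow{\ \lceil Dt/m\rceil\ }F[Z]/(Z^m)\xrightarrow{\ Dm\ }F\xrightarrow{\ D\ }\mathbb F_q.\tag{1}$$
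The lists are long enough because $t/m<q$ and $D\le q-1$. The three errors are at most $d/D$, $2d/D$ and $d/D$. So (1) has error $4d/D$ and size at most $2D^3t$.

Now let $r$ be the least power of two with $q^r\ge Dt$, so that $r=O(\log(2Dt))$. Apply $\lceil Dt/r\rceil$ shrinking maps, followed by (1) with $2r$ in place of $t$. The resulting tester has error $5d/D$ and size at most
$$\lceil Dt/r\rceil\cdot4D^3r=O(D^4t).$$

For (a), take $D=\lceil5d/\epsilon\rceil$. The hypothesis gives $q>6$, so $D\le\lceil5q/6\rceil\le q-1$.

For (b), regard $f$ and the $a_i(X)$ as polynomials over $\mathbb F_{q^h}$. Since only $G\ne0$ was used, construction (a) over that field gives a tester $\mathbb F_{q^t}\to\mathbb F_{q^h}$ with error $\delta$. Follow it by all $q^{h-1}<6d/\delta$ descent maps.

**Running time.** Use Shoup's algorithm to construct $F$ and $\mathbb F_{q^{2r}}=\mathbb F_q(\xi)$ in time $\tilde O(\sqrt p)$. In case (b), first construct $\mathbb F_{q^h}$ and then read $q^h$ for $q$.

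Either the trace or the norm of $\xi$ down to $\mathbb F_{q^r}$ can serve as $\theta$. Otherwise, as $r$ is a power of two, both would lie in $\mathbb F_{q^{r/2}}$, and $\xi$ would have degree at most $r$. Linear algebra then parametrizes the affine space $\Gamma_\theta$.

An index $i$, written in mixed radix, names one map from each list. For the shrinking step:

* repeated squaring gives $\gamma^j$ in time $\tilde O(1)$;
* Horner's rule gives $a(\gamma)$ in time $\tilde O(t)$;
* multipoint evaluation gives all the required $a(\gamma)$ in time $\tilde O(Dt)$, which is $\tilde O(s)$.

The later steps act on spaces of logarithmic dimension, so they cost $\tilde O(1)$ per output value. Omitting the shrinking step gives the last sentence of the theorem. ∎

## 3. Proof of Proposition 2

For $m=1$, take $q-1$ copies of the identity. Otherwise write $m=qn$ with $n=q^k$ and $k\ge0$. We will lift $1,Z,\dots,Z^{m-1}$ to algebraic functions with at most $2m$ poles in all, and evaluate them at $(q-1)m$ points.

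With the genus formula of [4] and Riemann–Roch, such lifts exist at once, with $3m$ in place of $2m$. The purpose of this section is to do without those theorems.

### 3.1 The equations

Put $\wp(y)=y^q+y$. This map is $\mathbb F_q$-linear, and on $F$ it is the trace onto $\mathbb F_q$. Hence its $q$ roots form a subset $\Omega$ of $F$. Consider the equations
$$\wp(x_{i+1})=\frac{x_i^{q+1}}{\wp(x_i)},\qquad\text{equivalently}\qquad\wp(x_{i+1})\,\wp(1/x_i)=1\qquad(0\le i<k).\tag{2}$$

A *point* is a solution $P=(\beta_0,\dots,\beta_k)$ with all $\beta_i\in F\setminus\Omega$. If $\beta_i\in F\setminus\Omega$, then $\beta_i^{q+1}/\wp(\beta_i)$ is a norm divided by a trace, and so lies in $\mathbb F_q^*$. There are therefore $q$ choices of $\beta_{i+1}$, all in $F\setminus\Omega$. The number of points is $(q^2-q)n=(q-1)m$.

Now let $x_0=x$ be an indeterminate and put $K=F(x)$. Choose $x_1,\dots,x_k\in\overline K$ satisfying (2), and put $E=K(x_1,\dots,x_k)$. By induction each $x_i$ is transcendental over $F$, so no denominator vanishes. By (2), $E$ is spanned over $K$ by the $n$ monomials
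$$M_e=x_1^{e_1}\cdots x_k^{e_k},\qquad 0\le e_i<q.$$

### 3.2 Valuations

Let $v$ be an additive valuation, on $E$ or on $\overline K$, that is trivial on $F^*$. Write $a\equiv b$ if $v(a-b)\ge0$. We use three facts about $\wp$.

* If $v(a)<0$ then $v(\wp(a))=q\,v(a)$. If $v(a)>0$ then $v(\wp(a))=v(a)$.
* Consequently $\wp(a)\equiv\wp(b)$ if and only if $a\equiv b$.
* If $v(\wp(a))>0$, then $v(a-\alpha)=v(\wp(a))$ for some $\alpha\in\Omega$. Indeed $\wp(a)=\prod_{\alpha\in\Omega}(a-\alpha)$, and once one factor has positive value the others have value $0$.

Equation (2) gives $x_i-\wp(x_{i+1})=x_i^2/\wp(x_i)$. Hence
$$v(x_i)<0\ \Longrightarrow\ \wp(x_{i+1})\equiv x_i\ \text{ and }\ v(x_{i+1})=v(x_i)/q.\tag{3}$$
Equation (2) is invariant under $(x_i,x_{i+1})\mapsto(1/x_{i+1},1/x_i)$, so also
$$v(x_{i+1})>0\ \Longrightarrow\ \wp(1/x_i)\equiv1/x_{i+1}.\tag{4}$$

Let $v_\infty$ extend the order of vanishing at $x=\infty$ from $K$ to $E$. By (3), $v_\infty(x_i)=-q^{-i}$. The values $v_\infty(M_e)$ are thus distinct and lie in $(-1,0]$. It follows that for $\kappa_e\in K$,
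$$v_\infty\Big(\sum_e\kappa_eM_e\Big)=\min_e\big(\operatorname{ord}_\infty\kappa_e+v_\infty(M_e)\big).\tag{5}$$
In particular $v_\infty$ is unique and the $M_e$ form a basis. Each $x_i$ with $i\ge1$ therefore has degree $q$ over the preceding field, and is separable because $\wp'=1$.

For each $\beta\in\overline F\cup\{\infty\}$, fix an extension $w_\beta$ of $\operatorname{ord}_\beta$ to $\overline K$. Composing it with the $n$ $K$-embeddings $\sigma:E\to\overline K$ gives $n$ valuations $w_\beta\circ\sigma$ of $E$, counted with repetition. We call them the *branches over $\beta$*. The norm of $u\in E^*$ is a rational function of $x$, so it has as many zeros as poles. This says that
$$\sum_{\text{all branches }v}v(u)=0.\tag{6}$$

**Lemma 3.**

1. *Over $\beta\notin\Omega\cup\{\infty\}$, every branch has $v(M_e)=0$.*
2. *Over $\beta\in\Omega\setminus\{0\}$, every branch has $v(M_e)>-1$.*
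3. *For each point $P=(\beta_0,\dots,\beta_k)$ there is a branch $v_P$ over $\beta_0$ with $v_P(x_i-\beta_i)\ge1$ for all $i$. In particular, distinct points have distinct branches.*

*Proof.* (1) We have $v(\wp(x_0))=0$. If $v(\wp(x_i))=0$ then $v(x_i)=0$, and equation (2) gives $v(\wp(x_{i+1}))=0$.

(2) Here $v(\wp(x_1))=-1$. So $v(x_1)=-1/q$, and (3) gives $v(x_i)=-q^{-i}$ for all $i\ge1$.

(3) Put $w=w_{\beta_0}$ and build $\sigma$ step by step. Suppose $w(\sigma x_i-\beta_i)\ge1$, and let $Y$ solve $\wp(Y)=(\sigma x_i)^{q+1}/\wp(\sigma x_i)$. Since $\wp(\beta_i)\ne0$ and $P$ satisfies (2), we get $w(\wp(Y-\beta_{i+1}))\ge1$. So $w(Y-\alpha-\beta_{i+1})\ge1$ for some $\alpha\in\Omega$. Send $x_{i+1}$ to the root $Y-\alpha$. ∎

### 3.3 Cancelling the poles over $0$

Over $0$ the monomials can have poles of high order. Call $u\in E$ *small* if $v(u)>-1$ for every branch $v$ over $0$. For $1\le i\le k$ define
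$$y_i=x_i-\sum_{i/2\le l<i}\frac{\rho_l^{\,n^2}}{x_{2l-i}},\qquad\text{where}\quad\rho_l=\frac{x_l^{q+1}}{1+\wp(x_l)^2}.$$
On each branch, the factors $\rho_l^{n^2}$ will select the term, if any, that cancels the pole of $x_i$.

**Lemma 4.** *The products $M'_e=y_1^{e_1}\cdots y_k^{e_k}$, with $0\le e_i<q$, are small.*

*Proof.* Fix a branch $v$ over $0$, so $v(x_0)=1$. Let $j$ be the first index with $v(x_j)\le0$, or $j=k+1$ if there is none. Whenever $v(x_i)>0$, equation (2) gives $v(\wp(x_{i+1}))=q\,v(x_i)$. Hence $v(x_i)=q^i$ for $i<j$.

If $j\le k$, then $v(x_j-\alpha)=v(\wp(x_j))=q^j$ for some nonzero $\alpha\in\Omega$. Put $c=\alpha^{q+1}\in\mathbb F_q^*$. By (2) and (3), $v(x_i)=-q^{2j-i}$ for $j<i\le k$. We claim that
$$x_i\equiv c/x_{2j-i}\qquad\text{for }j<i\le\min(2j,k).\tag{7}$$
The case $i=j+1$ follows from
$$\wp(x_{j+1})=\frac{x_j^{q+1}}{\wp(x_j)}\equiv\frac{c}{\wp(x_j)}=\wp(c/x_{j-1}).$$
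For the step from $i<\min(2j,k)$ to $i+1$, use (3) and (4):
$$\wp(x_{i+1})\equiv x_i\equiv c/x_{2j-i}\equiv\wp(c/x_{2j-i-1}).$$
This proves (7).

Next, $v(\rho_l)$ equals $(q+1)q^l$ for $l<j$ and $(q-1)q^{2j-l}$ for $l>j$. Both values are at least $1/n$. If $j\le k$, then also $v(\rho_j-c)\ge1$. Raising to the power $n^2$ is additive and fixes $c$, so
$$v(\rho_l^{n^2})\ge n\quad(l\ne j),\qquad v(\rho_j^{n^2}-c)\ge n.$$

Every $1/x_i$ has value at least $-n$, and the term $l=j$ occurs in $y_i$ exactly when $j<i\le2j$. For these $i$ we get $y_i\equiv x_i-c/x_{2j-i}\equiv0$. For all other $i$ we get $y_i\equiv x_i$.

Thus $v(y_i)\ge0$ for $i\le2j$, and $v(y_i)=-q^{2j-i}$ for $i>2j$. Therefore
$$v(M'_e)\ge-(q-1)\sum_{2j<i\le k}q^{2j-i}>-1.\qquad∎$$

### 3.4 Lifting by partial fractions

Put
$$\Lambda=\sum_e x^{-1}F[x^{-1}]\,M_e,\qquad z=1/x_k.$$
Then $v_\infty>0$ on $\Lambda$, and $v_\infty(z)=1/n$.

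**Lemma 5.** *For $1\le i<m$ there is $b_i\in\Lambda$ such that $v_\infty(b_i-z^i)>q$ and $x^qb_i$ is small.*

*Proof.* We first show that every $u\in E$ is the sum of an element of $\Lambda$ and a small element. Order the exponents $e$ lexicographically, with $e_k$ most significant. Since $y_i-x_i\in K(x_1,\dots,x_{i-1})$, the product $M'_e$ equals $M_e$ plus a $K$-combination of earlier monomials.

Let $\kappa M_e$ be the last nonzero term of $u$. By partial fractions, $\kappa=\kappa'+\kappa''$, where $\kappa'\in x^{-1}F[x^{-1}]$ and $\kappa''$ has no pole at $0$. Then $\kappa'M_e\in\Lambda$, and $\kappa''M'_e$ is small by Lemma 4. The difference $u-\kappa'M_e-\kappa''M'_e$ involves only earlier monomials. Repeating this at most $n$ times gives the decomposition.

By (5), each coordinate of $z^i$ in the basis $(M_e)$ is a power series in $1/x$ without constant term. Truncating these series after $x^{-q}$ gives $u_i\in\Lambda$ with $v_\infty(u_i-z^i)>q$. Choose $u_i'\in\Lambda$ such that $x^qu_i-u_i'$ is small, and put $b_i=u_i-x^{-q}u_i'$. Then $b_i\in\Lambda$ and $v_\infty(x^{-q}u_i')>q$, so $b_i$ has both properties. ∎

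### 3.5 The maps

Put $b_0=1$. For $a=\sum_{i<m}c_iZ^i$, put $\hat a=\sum_{i<m}c_ib_i\in F+\Lambda$. This is a polynomial in $1/x_0,x_1,\dots,x_k$, so it can be evaluated at any point $P$. Define
$$\ell_P(a)=\hat a(P).$$
These are $(q-1)m$ linear maps, and each sends $1$ to $1$.

Given an instance, put $g=f(\hat a_1,\dots,\hat a_N)\in E$.

*The function $g$ is nonzero.* The polynomial $f(a_1(Z),\dots,a_N(Z))$ is not divisible by $Z^m$. Its value at $Z=z$ therefore has $v_\infty<m/n=q$. By Lemma 5, $g$ differs from that value by an element with $v_\infty>q$.

*It has few poles.* By Lemmas 3 and 5 and by (5):

* $v(g)\ge-d(q+1)$ on the $n$ branches over $0$;
* $v(g)\ge-d$ on the $(q-1)n$ branches over $\Omega\setminus\{0\}$;
* $v(g)\ge0$ on every other branch.

The negative terms of (6) for $g$ thus sum to at least $-2dqn=-2dm$.

*Each failure is a zero.* By Lemma 3, $g$ differs from $f(\ell_P(a_1),\dots,\ell_P(a_N))$ by an element with $v_P\ge1$. So if $\ell_P$ fails, then $v_P(g)\ge1$.

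By (6), at most $2dm$ maps fail.

### 3.6 Running time

Since $q\le m$, the points can be listed in time $m^{O(1)}$. Represent elements of $E$ by their coordinates in the basis $(M_e)$, in lowest terms. The construction is then linear algebra over $F(x)$, and we need only check that degrees stay polynomial in $m$.

Let $H(u)=\sum_v\max(0,-v(u))$, summed over all branches. This quantity is subadditive under sums and products. Also $H(\wp(u))=qH(u)$, and $H(1/u)=H(u)$ by (6). So (2) gives $H(x_i)=H(x_0)=n$.

The rational function $\operatorname{Tr}_{E/K}u$ has at most $H(u)$ poles, so its degree is at most $H(u)$. The coordinates $\kappa_e$ of $u$ solve the system
$$\sum_e\kappa_e\operatorname{Tr}(M_eM_{e'})=\operatorname{Tr}(uM_{e'})\qquad\text{for all }e',$$
which is nonsingular by separability. By Cramer's rule, any element given by a formula of size $m^{O(1)}$ in the $x_i$ has coordinates of degree $m^{O(1)}$.

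This covers the multiplication table of $E$, which we compute from (2) one $x_i$ at a time. It also covers the $z^i$, the $M'_e$ and all their subexpressions. In Lemma 5, working over a common denominator, each of the at most $n$ elimination steps adds $m^{O(1)}$ to the degrees. So all the values $b_i(P)$ are computed in time $m^{O(1)}$.

This proves Proposition 2 and completes the proof of Theorem 1. ∎

## 4. Multilinear forms over small fields

For $q\le d$, Bshouty treats forms that are linear in each of $d$ blocks of variables. Here a test may apply different linear maps to different blocks, and the maps need not fix $1$. His result follows from Theorem 1 by his scheme of repeated quadratic descent.

Write $\mathbb F_{Q^2}=\mathbb F_Q\oplus\mathbb F_Q\omega$ and fix an integer $1\le\eta\le Q$. Split the blocks into $\lceil d/\eta\rceil$ groups of at most $\eta$ blocks. For each group, choose a representative $(\mu,\lambda)$ of one of the $Q+1$ points of the projective line, and apply $a+b\omega\mapsto a\mu+b\lambda$.

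The value of $f$ becomes a polynomial that is homogeneous of degree at most $\eta$ in each pair $(\mu,\lambda)$. It is nonzero, as one sees by setting every pair to $(1,\omega)$. Substituting one pair at a time shows that this tester has density $(1-\eta/(Q+1))^{\lceil d/\eta\rceil}$.

Put $q_i=q^{2^i}$, let $r$ be least with $q_r\ge9d$, and choose integers $1\le\eta_i\le q_i$ for $i<r$. Regard the inputs as polynomials over $\mathbb F_{q_r}$, and apply construction (b) over that field with $\delta=1/4$. This gives a tester $\mathbb F_{q^t}\to\mathbb F_{q_r}$ of density $2/3$ and size $O(q_r^{h-1}d^4t)$. Either $h=1$ and $q_r<81d^2$, or $h=2$ and $q_r<24d$. In both cases $q_r^h=O(d^2)$.

Now descend through $\mathbb F_{q_{r-1}},\dots,\mathbb F_{q_0}$. Since $\prod_{i<r}(q_i+1)\le q_r$, the result has
$$\text{density}\quad\frac23\prod_{i<r}\Big(1-\frac{\eta_i}{q_i+1}\Big)^{\lceil d/\eta_i\rceil}\qquad\text{and size}\quad O\Big(d^6\,t\prod_{i<r}(q_i+1)^{d/\eta_i}\Big).$$
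The descents add only $O(r)$ field operations per value, so the time bounds carry over. This is Theorem 47 of [1], with $\epsilon_i=\eta_i/(q_i+1)$. Omitting the shrinking step replaces $d^6$ by $d^5$, which is its Theorem 38.
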